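\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[margin=1.4in]{geometry}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ucp}{\mathbb{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bW}{\mathbf{W}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Characterizing admissible p-merging functions\\ under arbitrary dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
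\maketitle

\begin{abstract}
A function that merges $K$ arbitrarily dependent p-values is admissible if no other such function is uniformly smaller.
Homogeneous admissible functions are known to be induced by p-to-e calibrators.
We prove a converse that needs no assumption on shape:
every bounded calibrator that integrates to one, vanishes at one and is not purely singular induces an admissible function once $K$ exceeds an explicit threshold.
This rests on a new theorem on joint mixability: up to an absolute constant, the mean condition for monotone densities is sufficient for arbitrary densities, when applied to their decreasing rearrangements.
For each fixed $K\ge3$ we obtain a complete class theorem of Wald's type, with distributions on the simplex in the role of priors, and necessary and sufficient conditions for admissibility.
Finally, we remove homogeneity from the representation theorem, characterize all continuous admissible functions, and list all admissible functions of two p-values.
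\end{abstract}

\section{Introduction}

When several p-values are computed from the same data, little is usually known about their joint distribution.
A single p-value summarizing them then has to be valid for every joint distribution.
Functions with this property are called \emph{p-merging functions}.
Examples are the Bonferroni correction, the order statistics of \citet{Ruger}, the function of \citet{Hommel}, and the scaled means of \citet{VW20}.
Validity of this kind is expensive, so one would like to know which p-merging functions waste nothing, that is, which are \emph{admissible}.
For e-values the corresponding question is settled: only weighted averages, with some weight allowed on the constant $1$, are admissible \citep{VW21,W25}.
Complete classes are also known for false discovery rate procedures based on e-values \citep{SW26}.

The theory for p-values is due to \citet{VWW}, henceforth VWW; it underlies later work such as \citet{GWR} and \citet[Chapter 12]{RW}.
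VWW showed that a symmetric and homogeneous admissible function rejects at level $\epsilon$ exactly when
\begin{equation}\label{eq:induced}
  \frac1K\sum_{k=1}^K f(p_k/\epsilon)\ge1
\end{equation}
for some \emph{calibrator} $f$, a decreasing function $f\ge0$ that vanishes on $(1,\infty)$ and satisfies $\int_0^1f\le1$.
In the other direction, they proved admissibility when $f$ is strictly convex or strictly concave, $\int_0^1f=1$, $f(1)=0$ and $K/(K-1)<f(0+)\le K$.
They also treated such calibrators preceded by a flat piece, and two families of step functions.
They identified two obstacles to going further.
Their representation depends on homogeneity.
Their sufficient condition depends on the construction of random variables with given distributions and a constant sum, the problem of \emph{joint mixability}, which had been solved only for special shapes of densities.

This paper addresses both obstacles. It has four main results.

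First, the representation \eqref{eq:induced} has a converse for calibrators of any shape.
For a left-continuous calibrator put
\begin{equation}\label{eq:s}
  s(f):=\int_0^1\!\!\int_0^1 |f'(u)|\wedge|f'(v)|\d u\d v,
\end{equation}
where $f'$ is the almost everywhere derivative. If
\begin{equation}\label{eq:threshold}
  K\,s(f)>240\,f(0+),
\end{equation}
then \eqref{eq:induced} is admissible if and only if $\int_0^1f=1$ and $f(1)=0$ (Theorem~\ref{th:general} and Corollary~\ref{cor:general}).
The calibrator may have jumps, flat pieces and any number of changes of curvature.
Apart from an endpoint, the range of $f(0+)$ found by VWW is \eqref{eq:threshold} with $2$ in place of $240$.
For $L$-Lipschitz calibrators, $K>5L/f(0+)$ is enough.

Second, we prove the theorem on joint mixability behind this (Theorem~\ref{th:JM}).
Earlier sufficient conditions for bounded distributions cover monotone densities \citep{WW11,WW16} and, for identical marginals, symmetric unimodal densities, concave densities \citep{PWW12} and densities bounded from below \citep{PWW13}; see \citet{W15} for a survey.
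Ours applies to arbitrary bounded distributions, and for monotone densities it is sharp up to the constant.
The proof combines duality with a lower bound on the measure of sumsets.

Third, we describe the homogeneous admissible functions for each fixed $K\ge3$.
Every random vector $\bW$ of non-negative weights summing to one defines a p-merging function
\begin{equation}\label{eq:FW}
  F_\bW(\bp)=1\wedge\inf_{\bw\in\Delta_K}\ \max_{k:\,w_k>0}\ \frac{p_k}{Q(W_k\ge w_k)},
\end{equation}
where $\Delta_K$ is the simplex of weights and $Q$ denotes probability.
These functions behave as Bayes rules do in the theory of \citet{Wald}.
They form a complete class, those with fully supported $\bW$ are admissible, and all others are limits of these (Theorem~\ref{th:complete}).
Theorem~\ref{th:iff} says exactly which $F_\bW$ are admissible.

Fourth, we dispense with homogeneity, which is the first open problem listed by VWW.
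Every admissible function is an envelope of homogeneous admissible ones, and a continuous p-merging function is admissible if and only if, at a dense set of levels, its rejection region is that of a homogeneous admissible function (Theorem~\ref{th:nonhom}).
Continuity cannot be dropped.
For $K=2$ we find all admissible functions (Theorem~\ref{th:K2}), and this corrects two statements in the supplement of VWW.

\begin{remark}
The exact criterion in Theorem~\ref{th:iff} is less explicit than \eqref{eq:threshold}.
Some such gap is to be expected, since deciding admissibility is NP-hard in general (Proposition~\ref{pr:hard}).
\end{remark}

\section{P-merging functions and scores}\label{sec:2}

We work on an atomless probability space $(\Omega,\mathcal A,Q)$, and $K\ge2$.
The words ``increasing'' and ``decreasing'' are used in the weak sense, inequalities between vectors hold in each coordinate, $|B|$ is the Lebesgue measure of $B$, and $U$ is uniform on $(0,1]$.
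For functions $\phi_1,\dots,\phi_K$ we write $\bigoplus\phi(\mathbf x):=\sum_k\phi_k(x_k)$.

A \emph{p-variable} is a random variable $P\ge0$ with $Q(P\le t)\le t$ for all $t\ge0$.
It is almost surely positive, so we define a \emph{p-merging function} as an increasing Borel function $F:(0,\infty)^K\to[0,1]$ that maps any $K$ p-variables to a p-variable.
We say that $G$ \emph{dominates} $F$ if $G\le F$, and that $F$ is \emph{admissible} if no other p-merging function dominates it.
Setting $F=0$ whenever an argument vanishes recovers the setting of VWW, with the same admissible functions (VWW, Proposition 2.2).
Admissibility always refers to the class of all p-merging functions.

The \emph{rejection region} of $F$ at level $\epsilon\in(0,1)$ is the lower set $R_\epsilon(F):=\{F\le\epsilon\}$.
We call $F$ \emph{homogeneous} if $R_\epsilon(F)=\epsilon A$ for one set $A$ and all $\epsilon\in(0,1)$.
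For a Borel set $R$, let $\ucp(R)$ be the supremum of $Q(\mathbf P\in R)$ over vectors $\mathbf P$ of p-variables.
We use two results of VWW.
\begin{enumerate}[(F1)]
\item If $F$ is admissible, then $\ucp(R_\epsilon(F))=\epsilon$ for all $\epsilon\in(0,1)$ (their Proposition 2.1).
\item If $R$ is a Borel lower set and $\ucp(R)\le\epsilon$, then there are decreasing $h_k:(0,1]\to[0,\infty)$ with $\sum_k\int_0^1h_k\le\epsilon$ and $\bigoplus h\ge1$ on $R\cap(0,1]^K$ (their Proposition 4.1, applied to $\epsilon^{-1}1_R$).
\end{enumerate}

It is convenient to absorb weights into calibrators.
A \emph{score} is a tuple $\bg=(g_1,\dots,g_K)$ of decreasing left-continuous functions $g_k:(0,\infty)\to[0,1]$ with $\|\bg\|:=\sum_k\int_0^\infty g_k\le1$.
Put
\[
  A(\bg):=\Bigl\{\bp:\bigoplus g(\bp)\ge1\Bigr\},\qquad
  F_\bg(\bp):=\inf\{\epsilon\in(0,1):\bp\in\epsilon A(\bg)\},
\]
with $\inf\varnothing=1$.
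The lower set $A(\bg)$ is closed in $(0,\infty)^K$, so $R_\epsilon(F_\bg)=\epsilon A(\bg)$.
By Markov's inequality, $F_\bg$ is a p-merging function.
The rule \eqref{eq:induced} is the case $g_k=(f/K)\wedge1$.
A score is determined by the functions $u_k(x):=|\{g_k\ge x\}|$, because
\begin{equation}\label{eq:inverse}
  g_k(t)\ge x\iff t\le u_k(x),\qquad t>0,\ x\in(0,1].
\end{equation}

A \emph{weight vector} is a random element $\bW$ of $\Delta_K:=\{\bw\in[0,1]^K:\sum_kw_k=1\}$.
Its score $\bg^\bW$ is defined by $u_k(x)=Q(W_k\ge x)$.
Thus $g_k^\bW$ vanishes on $(1,\infty)$, and $g_k^\bW(U)$ is distributed as $W_k$.
We write $F_\bW$ for $F_{\bg^\bW}$.
By \eqref{eq:inverse}, for $\epsilon\in(0,1)$,
\begin{equation}\label{eq:regionW}
  F_\bW(\bp)\le\epsilon\iff\text{for some }\bw\in\Delta_K,\ \ p_k\le\epsilon\,Q(W_k\ge w_k)\text{ whenever }w_k>0,
\end{equation}
which gives \eqref{eq:FW}.

The next two statements are proved in Section~\ref{app:2}.
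The first recasts Theorem 5.1 and Remark 5.3 of VWW for a single level.

\begin{lemma}\label{lem:dual}
Let $R$ be a Borel lower set and $\epsilon\in(0,1)$.
Then $\ucp(R)\le\epsilon$ if and only if $R\subseteq\epsilon A(\bg)$ for some score $\bg$.
If $\ucp(R)=\epsilon$, then every such score is the score of a weight vector.
\end{lemma}

Call $A(\bg)$ \emph{maximal} if no score $\bh$ satisfies $A(\bh)\supsetneq A(\bg)$.

\begin{proposition}\label{pr:max}
The function $F_\bg$ is admissible if and only if $A(\bg)$ is maximal, and in that case $\bg$ is the score of a weight vector.
Every set $A(\bg)$ is contained in a maximal one.
\end{proposition}

\section{Necessary and sufficient conditions for admissibility}\label{sec:3}

Proposition~\ref{pr:max} reduces the study of $F_\bW$ to that of the scores $\bh$ with $A(\bh)\supseteq A(\bg^\bW)$.
These can be described on the simplex.
A \emph{cover} is a tuple $\phi$ of increasing functions $\phi_k:[0,1]\to[0,1]$ such that $\phi_k(0)=0$ and $\bigoplus\phi\ge1$ on $\Delta_K$.
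It is \emph{tight} for $\bW$ if $\bigoplus\phi(\bW)=1$ almost surely.
The identity is a tight cover for every $\bW$.

\begin{lemma}\label{lem:cover}
Let $\bg=\bg^\bW$.
The scores $\bh$ with $A(\bh)\supseteq A(\bg)$ are exactly the left-continuous versions of $(\phi_k\circ g_k)_k$, where $\phi$ is a cover that is tight for $\bW$.
\end{lemma}

\begin{proof}
For every cover,
\begin{equation}\label{eq:cost}
  \sum_k\int_0^\infty\phi_k(g_k(t))\d t=\E\Bigl[\bigoplus\phi(\bW)\Bigr]\ge1,
\end{equation}
with equality if and only if $\phi$ is tight.
By monotonicity, $\sum_kx_k\ge1$ implies $\bigoplus\phi(\mathbf x)\ge1$.
Passing to the left-continuous version does not lower a decreasing function.
Hence each tight cover gives a score $\bh$ with $A(\bh)\supseteq A(\bg)$.

Conversely, take such a score and set $h_k(0):=1$.
Define $\phi_k(0):=0$ and $\phi_k(x):=h_k(u_k(x))$ for $x>0$, with $u_k(x)=Q(W_k\ge x)$.
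These functions are increasing.
Let $\bw\in\Delta_K$.
If $u_k(w_k)=0$ for some $w_k>0$, then $\phi_k(w_k)=1$.
Otherwise put $p_k:=u_k(w_k)$ when $w_k>0$ and $p_k:=M$ when $w_k=0$.
Then $\bp\in A(\bg)\subseteq A(\bh)$ by \eqref{eq:inverse}, and letting $M\to\infty$ gives $\bigoplus\phi(\bw)\ge1$.
So $\phi$ is a cover.
By \eqref{eq:inverse} again, $\phi_k\circ g_k\le h_k$.
Since $\|\bh\|\le1$, \eqref{eq:cost} shows that $\phi$ is tight and that $\phi_k\circ g_k=h_k$ almost everywhere.
\end{proof}

For $K\ge3$, equality in the definition of a cover is a form of Cauchy's equation.
The same mechanism is used in integer programming to identify extreme valid inequalities, in the line of work begun by \citet{GJ}.

We call $\bW$ \emph{regular} if each $W_k$ has support $[0,b_k]$ with $b_k>0$, and $\sum_{j\ne k}b_j>1$ for every $k$.
This forces $K\ge3$.
In the symmetric case, it says that the calibrator $f=Kg_k^\bW$ is continuous on $(0,\infty)$ and that $f(0+)>K/(K-1)$.
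For regular $\bW$, let
\[
  O_\bW:=\{\bw\in\Delta_K:0<w_k<b_k\text{ for all }k\},
\]
and let $\Lambda$ be the uniform distribution on $O_\bW$.

\begin{lemma}\label{lem:cauchy}
Let $K\ge3$, and let $O$ be a non-empty open convex subset of the relative interior of $\Delta_K$.
Let $\phi$ be a cover with $\bigoplus\phi=1$ on a dense subset of $O$.
Then each $\phi_k$ is affine on the $k$th projection of $O$, with a slope that does not depend on $k$.
If $O=O_\bW$ for a regular $\bW$, then $\phi_k(x)=x$ on $[0,b_k)$ for all $k$.
\end{lemma}

\begin{proof}
Let $t$ lie in the $k$th projection.
The set $\{\bw\in O:w_k=t\}$ has dimension $K-2\ge1$, and no other coordinate is constant on it.
It therefore contains a point $\bw$ such that $\phi_j$ is continuous at $w_j$ for all $j\ne k$.
Approach $\bw$ by points of equality whose $k$th coordinate exceeds $t$, and then by points whose $k$th coordinate is below $t$.
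This gives
\[
  \phi_k(t+)\le1-\sum_{j\ne k}\phi_j(w_j)\le\phi_k(t-).
\]
So each $\phi_k$ is continuous on its projection, and $\bigoplus\phi=1$ on all of $O$.

Fix $\bw\in O$ and distinct $i,j,l$.
The sum $\phi_i(w_i+s)+\phi_j(w_j+t)+\phi_l(w_l-s-t)$ is constant for small $s,t$.
Hence
\[
  \alpha(s):=\phi_l(w_l)-\phi_l(w_l-s)=\phi_i(w_i+s)-\phi_i(w_i)=\phi_j(w_j+s)-\phi_j(w_j),
\]
and $\alpha(s+t)=\alpha(s)+\alpha(t)$.
Being continuous, $\alpha$ is linear near $0$.
The first claim follows because the projections are intervals.

If $O=O_\bW$, the projections are $(0,b_k)$.
Write $\phi_k(x)=\kappa x+d_k$ there; then $d_k\ge0$ and $\kappa+\sum_kd_k=1$.
Regularity gives a point of $\Delta_K$ with $w_k=0$ and $0<w_j<b_j$ for $j\ne k$.
At this point the cover inequality reads $\kappa+\sum_{j\ne k}d_j\ge1$.
So $d_k=0$ for every $k$, and $\kappa=1$.
\end{proof}

\begin{theorem}\label{th:iff}
A homogeneous p-merging function is admissible if and only if it equals $F_\bW$ for a weight vector $\bW$ with the following property: for every tight cover $\phi$ and all $x_k$ in the range of $g_k^\bW$,
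\begin{equation}\label{eq:rigid}
  \sum_kx_k<1\ \Longrightarrow\ \sum_k\phi_k(x_k)<1.
\end{equation}
For regular $\bW$, the following statements are equivalent.
\begin{enumerate}[(a)]
\item $F_\bW$ is admissible.
\item Every tight cover satisfies $\phi_k(x)=x$ on $[0,b_k)$ for all $k$.
\item There are numbers $\delta_n>0$ and weight vectors $\bW^n$ such that the law of $\bW^n$ is at least $\delta_n\Lambda$ and
\[
  \frac1{\delta_n}\sum_k\sup_{x\in[0,1]}\bigl(Q(W_k^n>x)-Q(W_k>x)\bigr)\to0.
\]
\end{enumerate}
\end{theorem}

The first statement is a concrete form of Proposition 6.1 of VWW.
Condition (c) is a counterpart of the condition of \citet{Stein}: the rule must be approximated by rules with fully supported priors, and the error must be negligible relative to the mass that these priors spread out.

\begin{proof}
Let $F$ be homogeneous and admissible.
By Lemma~\ref{lem:dual} it is dominated by some $F_\bg$, so $F=F_\bg$, and $\bg$ is the score of a weight vector by Proposition~\ref{pr:max}.
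It remains to show, for $\bg=\bg^\bW$, that $A(\bg)$ is maximal if and only if \eqref{eq:rigid} holds.
If \eqref{eq:rigid} fails, Lemma~\ref{lem:cover} gives a strictly larger set $A(\bh)$.
Conversely, let $A(\bh)\supseteq A(\bg)$ and $\bp\in A(\bh)\setminus A(\bg)$, and let $\phi$ be the corresponding tight cover.
Since $A(\bg)$ is closed, we can lower $\bp$ slightly, staying outside $A(\bg)$, so that $h_k(p_k)=\phi_k(g_k(p_k))$ for all $k$.
Then $x_k=g_k(p_k)$ violates \eqref{eq:rigid}.

(a)$\Rightarrow$(b).
The range of $g_k^\bW$ contains $[0,b_k)$.
By \eqref{eq:rigid}, a tight cover satisfies $\sum_k\phi_k(w_k-)\le1$ on $O_\bW$.
Hence $\bigoplus\phi=1$ at those points of $O_\bW$ where every $\phi_k$ is continuous.
These points are dense, and Lemma~\ref{lem:cauchy} applies.

(b)$\Rightarrow$(a).
By monotonicity, a tight cover satisfies $\phi_k(x)\ge x$ on $[0,b_k]$, and so $\phi_k(W_k)=W_k$ almost surely.
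By Lemma~\ref{lem:cover}, $\bg^\bW$ is the only score $\bh$ with $A(\bh)\supseteq A(\bg^\bW)$.

(c)$\Rightarrow$(b).
Let $\phi$ be a tight cover.
Integrating over the level sets of $\phi_k$ shows that $\E[\phi_k(W^n_k)]-\E[\phi_k(W_k)]$ is at most the $k$th supremum in (c).
Therefore
\[
  0\le\delta_n\int\Bigl(\bigoplus\phi-1\Bigr)\d\Lambda\le\E\Bigl[\bigoplus\phi(\bW^n)\Bigr]-1=o(\delta_n).
\]
So $\bigoplus\phi=1$ $\Lambda$-almost everywhere, and Lemma~\ref{lem:cauchy} applies.

(b)$\Rightarrow$(c).
Let $\mathcal C$ be the convex set of tuples of continuous increasing $\phi_k:[0,1]\to[0,1]$ with $\phi_k(0)=0$.
For any weight vector $\mathbf V$,
\[
  \sum_k\sup_{x\in[0,1]}\bigl(Q(V_k>x)-Q(W_k>x)\bigr)=\sup_{\phi\in\mathcal C}\E\Bigl[\bigoplus\phi(\mathbf V)-\bigoplus\phi(\bW)\Bigr].
\]
Let $\eta(\delta)\ge0$ be the minimum of this quantity over $\mathbf V$ with law $(1-\delta)\pi+\delta\Lambda$, where $\pi$ ranges over the weakly compact convex set of distributions on $\Delta_K$.
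By the minimax theorem \citep{Sion}, with $m(\phi):=\min_{\Delta_K}\bigoplus\phi$,
\[
  \eta(\delta)=\sup_{\phi\in\mathcal C}\Bigl\{\delta\Bigl(\int\bigoplus\phi\d\Lambda-m(\phi)\Bigr)-\Bigl(\E\Bigl[\bigoplus\phi(\bW)\Bigr]-m(\phi)\Bigr)\Bigr\}.
\]
Both expressions in round brackets lie in $[0,K]$.
Take $\delta_n\downarrow0$, and take $\phi^n$ within $\delta_n^2$ of the supremum.
Since $\eta\ge0$, the second bracket tends to $0$.
By Helly's theorem, along a subsequence $\phi^n\to\phi$ pointwise and $m(\phi^n)\to m$.
Then $\bigoplus\phi\ge m$ on $\Delta_K$ and $\E[\bigoplus\phi(\bW)]=m$.
If $m>0$, the functions $(\phi_k/m)\wedge1$ form a tight cover, so $\phi_k(x)=mx$ on $[0,b_k)$ by (b).
If $m=0$, then $\phi_k(W_k)=0$ almost surely, and the same identity follows from monotonicity.
Thus the first bracket also tends to $0$, and $\eta(\delta_n)=o(\delta_n)$ along the subsequence.
\end{proof}

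The limit in (c) cannot be replaced by exact equality of the marginals.

\begin{example}
Let $K=3$, and let $\bW$ be uniform on the three corner triangles $\{w_k>1/2\}$.
These are disjoint and each has probability $1/3$, so every weight vector with the same marginals avoids the central triangle.
Nevertheless $F_\bW$ is admissible.
Indeed, Lemma~\ref{lem:cauchy}, applied to each corner, shows that a tight cover equals $\kappa x+d_k$ on $(0,1/2)$ and $\kappa x+e_k$ on $(1/2,1)$.
The permutations of $(3/4,1/4,0)$ give $d_k=0$, and hence $e_k=1-\kappa$.
Monotonicity gives $\kappa\le1$, and the centre of the simplex gives $\kappa\ge1$.
So (b) holds.
\end{example}

\section{A complete class theorem}\label{sec:4}

\begin{theorem}\label{th:complete}
Let $K\ge3$.
\begin{enumerate}[(i)]
\item Every homogeneous p-merging function is dominated by an admissible function of the form $F_\bW$.
\item If the support of $\bW$ is $\Delta_K$, then $F_\bW$ is admissible.
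\item Every $F_\bW$, and hence every homogeneous admissible function, is a pointwise limit of functions as in (ii).
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:dual} and Proposition~\ref{pr:max}.
In (ii), $\bW$ is regular with $b_k=1$, and a tight cover satisfies $\bigoplus\phi=1$ on a dense set.
Lemma~\ref{lem:cauchy} gives condition (b) of Theorem~\ref{th:iff}.

For (iii), let $\bW^\delta$ equal $\bW$ with probability $1-\delta$ and be uniform on $\Delta_K$ otherwise.
Then $(1-\delta)Q(W_k\ge x)\le Q(W_k^\delta\ge x)\le Q(W_k\ge x)+\delta$.
By \eqref{eq:regionW}, for $\delta<\min_kp_k$,
\[
  F_\bW(p_1-\delta,\dots,p_K-\delta)\le F_{\bW^\delta}(\bp)\le F_\bW(\bp)/(1-\delta).
\]
As $\delta\downarrow0$, both bounds tend to $F_\bW(\bp)$, because $F_\bW$ is increasing and lower semicontinuous.
\end{proof}

\begin{example}
Giving equal weights to $m$ randomly chosen p-values yields R\"uger's function $1\wedge Kp_{(m)}/m$, and $m=1$ yields the Bonferroni correction.
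Drawing $m$ with probability proportional to $1/m$ yields the grid harmonic function of VWW.
By Theorem~\ref{th:complete}, every Dirichlet distribution yields an admissible function for $K\ge3$.
Its scores are upper quantile functions of beta distributions.
When all parameters exceed $1$ they are neither convex nor concave, and unequal parameters give asymmetric functions.
\end{example}

The hardness of joint mixability \citep{Haus} carries over to admissibility.

\begin{proposition}\label{pr:hard}
Given $K$ and a score $\bg$, specified by piecewise polynomial functions $u_k$ with rational data, it is NP-hard to decide whether $F_\bg$ is admissible.
\end{proposition}

\begin{proof}
We reduce from the partition problem: given $K\ge3$ rationals $a_k\in(0,1]$ with sum $2$, is there a subset with sum $1$?
Put $\delta:=1/(K+1)$ and
\[
  u_k(x):=\tfrac12(1-\delta)1_{\{x\le a_k\}}+\delta(1-x)^{K-1}.
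\]
Suppose such a subset $J$ exists.
Let $\bW$ equal $(a_k1_{\{k\in J\}})_k$ or $(a_k1_{\{k\notin J\}})_k$, each with probability $(1-\delta)/2$, and be uniform on $\Delta_K$ otherwise.
Then $\bg=\bg^\bW$, and $F_\bg$ is admissible by Theorem~\ref{th:complete}.
Conversely, if $F_\bg$ is admissible, then $\bg=\bg^\bW$ for some $\bW$.
With probability at least $1-K\delta>0$, every $W_k$ lies in $\{0,a_k\}$, and this exhibits a subset with sum $1$.
\end{proof}

\section{Joint mixability without shape constraints}\label{sec:5}

To apply the above theory to a given calibrator, we have to produce a weight vector with given marginals.
Distributions $\mu_1,\dots,\mu_K$ on $\R$ are \emph{jointly mixable} if there are random variables $X_k\sim\mu_k$ whose sum is constant.
For a distribution $\mu$ whose absolutely continuous part has density $\rho$, define
\[
  \sigma(\mu):=\iint\rho(x)\wedge\rho(y)\d x\d y.
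\]
This is twice the first moment of the decreasing rearrangement of $\rho$ on $[0,\infty)$.
It is positive unless $\mu$ is singular.

\begin{theorem}\label{th:JM}
Let each of $\mu_1,\dots,\mu_K$ be supported in an interval of length $b>0$. If
\[
  \sum_{k=1}^K\sigma(\mu_k)\ge240\,b,
\]
then $\mu_1,\dots,\mu_K$ are jointly mixable.
\end{theorem}

For comparison, \citet[Theorem 3.2]{WW16} proved the following.
Distributions with means $m_k$, and with densities that are all decreasing or all increasing on their supports $[0,l_k]$, are jointly mixable if and only if
\begin{equation}\label{eq:WW}
  \max_kl_k\le\sum_km_k\le\sum_kl_k-\max_kl_k.
\end{equation}
For decreasing densities $\sigma(\mu_k)=2m_k$, and \eqref{eq:WW} becomes $\sum_k\sigma(\mu_k)\ge2\max_kl_k$.
So giving up all assumptions on shape costs only a constant factor.
Theorem~\ref{th:JM} also shows that $K$ copies of any bounded non-singular distribution are jointly mixable for all large $K$; see \citet{W15} for the problem of asymptotic mixability.

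The proof needs three lemmas, which are proved in Section~\ref{app:5}.
The first two are standard.
The third is a continuous analogue, for sets of unequal sizes, of a theorem of \citet{Lev}, and its proof uses reduction modulo the diameter, as in \citet{Ruzsa}.

\begin{lemma}\label{lem:range}
Distributions supported in intervals of length $b$ can be coupled so that their sum is supported in an interval of length $b$.
\end{lemma}

\begin{lemma}\label{lem:lagrange}
Let $\psi_k$ be bounded Borel functions on compact intervals $I_k$, and let $c$ be an interior point of $I_1+\dots+I_K$.
Suppose that distributions $\nu_k$ on $I_k$ minimize $\sum_k\int\psi_k\d\nu_k$ subject to their means summing to $c$.
Then there is $\kappa\in\R$ such that each $\nu_k$ is concentrated on the minimizers of $\psi_k(x)-\kappa x$ over $I_k$.
\end{lemma}

\begin{lemma}\label{lem:sumset}
Let $B_1,\dots,B_n\subseteq\R$ be non-empty compact sets of diameter at most $1$, with $\sum_i|B_i|\ge18$.
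Then $B_1+\dots+B_n$ contains a closed interval of length $2$.
\end{lemma}

The quantity $\sigma$ enters through one inequality.
If $X\sim\mu$ takes values in an interval $I$ and $\chi$ is a Borel function on $I$, then by symmetry in $x$ and $y$,
\begin{equation}\label{eq:sublevel}
  \E\bigl|\{y\in I:\chi(y)\le\chi(X)\}\bigr|\ge\iint1_{\{\chi(y)\le\chi(x)\}}\bigl(\rho(x)\wedge\rho(y)\bigr)\d x\d y\ge\frac{\sigma(\mu)}2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:JM}]
Assume $b=1$.
Let $X_k\sim\mu_k$ take values in a compact interval $I_k$ of length $1$, and put $c:=\sum_k\E X_k$.
The tuples of marginals of distributions on the compact set $H:=\{\mathbf y\in\prod_kI_k:\sum_ky_k=c\}$ form a weakly compact convex set.
By the Hahn--Banach theorem, it suffices to prove the following.
For all continuous $\psi_k:I_k\to\R$ and every $e>\sum_k\E\psi_k(X_k)$, there is $\mathbf y\in H$ with $\bigoplus\psi(\mathbf y)\le e$.
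We think of $\psi_k$ as a cost.
The plan is to find a group of coordinates that can cheaply produce every sum in some interval, and then to steer the other coordinates so that the required sum falls in that interval.

\emph{Step 1: normalization.}
Let $\nu_k$ minimize $\sum_k\int\psi_k\d\nu_k$ among distributions on $I_k$ whose means $z_k$ sum to $c$.
A minimizer exists by compactness, and $c$ is an interior point because some $\mu_k$ is non-degenerate.
Subtracting from the $\psi_k$ affine functions with a common slope only shifts $e$ in the claim.
By Lemma~\ref{lem:lagrange} we may therefore assume
\[
  \psi_k\ge0,\qquad\int\psi_k\d\nu_k=0,\qquad e>0.
\]
Put $r_k:=\E|X_k-z_k|$.
Since $\sum_k\E(X_k-z_k)=0$,
\[
  r:=\sum_k\E(X_k-z_k)_+=\sum_k\E(z_k-X_k)_+=\frac12\sum_kr_k.
\]
Inequality \eqref{eq:sublevel} with $\chi(x)=|x-z_k|$ gives $2r_k\ge\sigma(\mu_k)/2$, so $r\ge30$.

\emph{Step 2: a cheap interval.}
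Define
\[
  \chi_k(x):=\frac{\psi_k(x)}e+\frac{|x-z_k|+r_k}r,\qquad B_k(x):=\{y\in I_k:\chi_k(y)\le\chi_k(x)\}.
\]
Then $\sum_k\E\chi_k(X_k)\le5$, while $\sum_k\E|B_k(X_k)|\ge120$ by \eqref{eq:sublevel}.
So there are points $x_k\in I_k$ such that, with $B_k:=B_k(x_k)$,
\[
  \sum_k\bigl(|B_k|-20\chi_k(x_k)\bigr)\ge20.
\]
Among the indices whose term is non-negative, choose a minimal set $G$ with $\sum_{k\in G}|B_k|\ge18$.
Then $\sum_{k\in G}|B_k|<19$, and hence
\begin{equation}\label{eq:cheap}
  \sum_{k\in G}\chi_k(y_k)<\frac{19}{20}\qquad\text{whenever }y_k\in B_k\text{ for all }k\in G.
\end{equation}
By Lemma~\ref{lem:sumset}, $\sum_{k\in G}B_k$ contains an interval $[s-1,s+1]$.

\emph{Step 3: steering the other coordinates.}
Put $D:=\sum_{k\in G}z_k-s$ and $r_G:=\sum_{k\in G}r_k$.
Applying \eqref{eq:cheap} to points with sum $s$ gives $|D|+r_G<r$.
Assume $D\ge0$; the other case is symmetric.
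For $k\notin G$, let $\nu_k'$ be the law of the variable that equals $X_k$ when $X_k>z_k$ and is an independent draw from $\nu_k$ otherwise.
Its mean is $z_k+\E(X_k-z_k)_+$, and $\int\psi_k\d\nu_k'\le\E\psi_k(X_k)$.
Let
\[
  t:=\frac D{\sum_{k\notin G}\E(X_k-z_k)_+}\le\frac D{r-r_G}\le\frac{D+r_G}r<1.
\]
The distributions $(1-t)\nu_k+t\nu_k'$, $k\notin G$, have means summing to $c-s$ and total expected cost at most $te$.
Couple them by Lemma~\ref{lem:range}, and choose an outcome whose cost is at most the expected cost.
This gives $y_k\in I_k$, $k\notin G$, with
\[
  \Bigl|\sum_{k\notin G}y_k-(c-s)\Bigr|\le1,\qquad\sum_{k\notin G}\psi_k(y_k)\le te.
\]
By Step 2, we can complete these to a point $\mathbf y\in H$ with $y_k\in B_k$ for $k\in G$.
Then $D\le1+\sum_{k\in G}|y_k-z_k|$, and \eqref{eq:cheap} gives
\[
  \frac1e\bigoplus\psi(\mathbf y)\le\sum_{k\in G}\frac{\psi_k(y_k)}e+\frac{D+r_G}r\le\sum_{k\in G}\chi_k(y_k)+\frac1r<\frac{19}{20}+\frac1{30}<1.\qedhere
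\]
\end{proof}

A much smaller constant is available if we count only the mass that is spread over intervals.
Let $\ell(\mu)$ be the supremum of $\E L$ over all representations $A+LU\sim\mu$ in which $L\ge0$ and $U$ is independent of $(A,L)$.
The next result is in the spirit of the density condition of \citet{PWW13}, and is deduced from \eqref{eq:WW} in Section~\ref{app:five}.

\begin{proposition}\label{pr:five}
If each $\mu_k$ is supported in an interval of length $b$ and $\sum_k\ell(\mu_k)>5b$, then $\mu_1,\dots,\mu_K$ are jointly mixable.
\end{proposition}

\section{Admissibility for general calibrators}\label{sec:6}

Unlike monotonicity of a density, the conditions of Section~\ref{sec:5} survive small perturbations.
If $\mu'\ge(1-\eta)\mu$, then $\sigma(\mu')\ge(1-\eta)\sigma(\mu)$ and $\ell(\mu')\ge(1-\eta)\ell(\mu)$.
This stability turns mixability into admissibility.
Note also that $\sigma(\mu)$ and $\ell(\mu)$ are at most twice the mean when $\mu$ is supported in $[0,\infty)$; for $\sigma$, use \eqref{eq:sublevel} with $\chi(x)=x$.

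\begin{theorem}\label{th:general}
Let $\bg$ be a score that vanishes on $(1,\infty)$.
Let $\mu_k$ be the law of $g_k(U)$, and put $b:=\max_kg_k(0+)$.
Suppose that
\begin{equation}\label{eq:hyp}
  \sum_k\sigma(\mu_k)>240\,b\qquad\text{or}\qquad\sum_k\ell(\mu_k)>5b.
\end{equation}
Then $F_\bg$ is admissible if and only if $\|\bg\|=1$ and $g_k(1)=0$ for all $k$.
\end{theorem}

\begin{proof}
Suppose that $\|\bg\|=1$ and $g_k(1)=0$ for all $k$.
By Section~\ref{sec:5} the $\mu_k$ are jointly mixable, so $\bg=\bg^\bW$ for a weight vector $\bW$.
Let $\phi$ be a tight cover, and let $\nu_k$ be any distributions on $[0,b]$ with means summing to $1$.
For small $\eta>0$, the distributions $(1-\eta)\mu_k+\eta\nu_k$ still satisfy \eqref{eq:hyp}.
They are therefore the marginals of a weight vector.
Since $\phi$ is a cover and is tight for $\bW$, it follows that
\[
  \sum_k\int\phi_k\d\nu_k\ge1=\sum_k\int\phi_k\d\mu_k.
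\]
Some $\mu_k$ is non-degenerate, so $1<Kb$, and Lemma~\ref{lem:lagrange} applies to $(\mu_k)$.
It gives $\kappa$ such that $\phi_k(W_k)=\kappa W_k+d_k$ almost surely, where $d_k$ is the minimum of $\phi_k(x)-\kappa x$ over $[0,b]$.
We have $d_k\le\phi_k(0)=0$.
Since $g_k$ is left-continuous and $g_k(1)=0$, the essential infimum of $W_k$ is $0$, and $\phi_k\ge0$ gives $d_k\ge0$.
So $d_k=0$, and tightness gives $\kappa=1$.
By Lemma~\ref{lem:cover}, $\bg$ is the only score $\bh$ with $A(\bh)\supseteq A(\bg)$.
In particular, $F_\bg$ is admissible.

Conversely, let $F_\bg$ be admissible.
Then $\|\bg\|=1$ by Proposition~\ref{pr:max}.
Put $m:=\sum_kg_k(1)$, which is less than $1$ because some $\mu_k$ is non-degenerate, and let $\tilde g_k:=(g_k-g_k(1))_+/(1-m)$.
These functions have total integral $1$ and satisfy \eqref{eq:hyp}.
By the observation before the theorem they are bounded by $2/5$, so they form a score.
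Moreover $A(\tilde\bg)\supseteq A(\bg)$, and the two sets coincide by maximality.
The uniqueness just proved, applied to $\tilde\bg$, gives $\bg=\tilde\bg$.
Hence $g_k(1)=0$.
\end{proof}

\begin{corollary}\label{cor:general}
Let $f$ be a calibrator that is bounded and left-continuous on $(0,\infty)$, and let $F$ be the p-merging function defined by \eqref{eq:induced}.
\begin{enumerate}[(i)]
\item If $K\,s(f)>240f(0+)$, then $F$ is admissible if and only if $\int_0^1f=1$ and $f(1)=0$.
\item If $f$ is $L$-Lipschitz on $(0,1]$, $\int_0^1f=1$, $f(1)=0$ and $K>5L/f(0+)$, then $F$ is admissible.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\mu$ be the law of $f(U)$, and let $E$ be the set where $f'$ exists and is finite and non-zero.
The function $f$ is injective on $E$.
By a change of variables, the image under $f$ of Lebesgue measure on $E$ has density $1/|f'(u)|$ at $f(u)$.
Hence
\[
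  \sigma(\mu)\ge\iint_{E\times E}\Bigl(\frac1{|f'(u)|}\wedge\frac1{|f'(v)|}\Bigr)|f'(u)|\,|f'(v)|\d u\d v=s(f).
\]
In (ii), $\mu$ is at least $1/L$ times Lebesgue measure on $[0,f(0+)]$, so $\ell(\mu)\ge f(0+)^2/L$.
In both cases $g_k:=f/K$ satisfies \eqref{eq:hyp}.
This also forces $g_k\le2/5$, and Theorem~\ref{th:general} applies.
\end{proof}

Thus a bounded calibrator with $\int_0^1f=1$ and $f(1)=0$ induces an admissible function for all large $K$, provided that $f'$ is not almost everywhere zero.
If $f$ is unbounded, the same holds for $f\wedge\theta K$, normalized to have integral $1$, whenever $0<\theta<s(f)/240$.

\begin{remark}
Neither hypothesis in (i) can be removed.
For the step calibrator $a1_{(0,1/a]}$ with irrational $a>1$, no sum of $K$ values equals $K$.
By Proposition~\ref{pr:max}, it is inadmissible for every $K$.
For a convex calibrator with $\int_0^1f=1$ and $f(1)=0$, integration by parts gives $s(f)=2$, and admissibility requires $f(0+)\le K$.
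So the threshold \eqref{eq:threshold} is sharp up to the constant on this class.
For a concave calibrator with the same normalization, $s(f)=2(f(0+)-1)$, and $K\,s(f)>2f(0+)$ is the condition $f(0+)>K/(K-1)$ of VWW.
\end{remark}

\section{Non-homogeneous p-merging functions}\label{sec:7}

A general p-merging function may use a different weight vector at each level.
The \emph{envelope} of a family $(H_\epsilon)_{\epsilon\in(0,1)}$ of functions of the form $F_\bW$ is
\begin{equation}\label{eq:envelope}
  F(\bp):=\sup\{\epsilon\in(0,1):H_\epsilon(\bp)>\epsilon\},\qquad\sup\varnothing=0.
\end{equation}
The regions $R_\epsilon(H_\epsilon)$ need not be nested.

\begin{theorem}\label{th:nonhom}
\begin{enumerate}[(i)]
\item Every envelope is a p-merging function.
Every admissible p-merging function is the envelope of a family of admissible functions $H_\epsilon=F_{\bW^\epsilon}$.
\item A continuous p-merging function $F$ is admissible if and only if, for a dense set of levels $\epsilon$, there is an admissible $F_{\bW^\epsilon}$ with $R_\epsilon(F)=R_\epsilon(F_{\bW^\epsilon})$.
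The ``if'' part does not need continuity.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The function \eqref{eq:envelope} is increasing and lower semicontinuous, and $\{F<\epsilon\}\subseteq R_\epsilon(H_\epsilon)$.
So $Q(F(\mathbf P)<\epsilon)\le\epsilon$ for all $\epsilon$ and all vectors $\mathbf P$ of p-variables, and $F$ is a p-merging function.
Now let $F$ be admissible.
By Lemma~\ref{lem:dual} and Proposition~\ref{pr:max}, for each $\epsilon$ there is an admissible $H_\epsilon=F_{\bW^\epsilon}$ with $R_\epsilon(F)\subseteq R_\epsilon(H_\epsilon)$.
The envelope of this family dominates $F$, and hence equals $F$.

(ii) Suppose the condition holds, and let $G\le F$ be a p-merging function.
At each level in the dense set, Lemma~\ref{lem:dual} and maximality give $R_\epsilon(G)=R_\epsilon(F)$.
Hence $G=F$.

Conversely, let $F$ be continuous and admissible, and take $H_\epsilon$ as in (i).
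Suppose that $R_\epsilon(F)\ne R_\epsilon(H_\epsilon)$ for all $\epsilon$ in some open interval.
For each such $\epsilon$, continuity gives a point $\mathbf q\in R_\epsilon(H_\epsilon)$ with rational coordinates and $F(\mathbf q)>\epsilon$.
By Baire's theorem, a single $\mathbf q$ serves a set of levels that is dense in an interval $(\alpha,\beta)$, where $0<\alpha<\beta<1$.
Then $F(\mathbf q)\ge\beta$.
Write $(\mathbf 0,\mathbf q]$ for the box $\prod_k(0,q_k]$.
Approximating $\epsilon$ from above by levels served by $\mathbf q$, we obtain
\begin{equation}\label{eq:add}
  \ucp\bigl(R_\epsilon(F)\cup(\mathbf 0,\mathbf q]\bigr)\le\epsilon\qquad\text{for all }\epsilon\in[\alpha,\beta).
\end{equation}
By (F1), all rejection regions of $F$ are non-empty, so $F(t\mathbf q)\to0$ as $t\downarrow0$.
By continuity there is $t\in(0,1)$ with $\alpha<F(t\mathbf q)<\beta$.
Let $G:=F\wedge\alpha$ on $(\mathbf 0,t\mathbf q]$ and $G:=F$ elsewhere.
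This function is increasing.
Its rejection regions differ from those of $F$ only at levels in $[\alpha,\beta)$, where \eqref{eq:add} applies.
So $G$ is a p-merging function with $G\le F$ and $G(t\mathbf q)<F(t\mathbf q)$, a contradiction.
\end{proof}

\begin{example}
Let $K\ge3$, and let $(U,\bW)$ have full support in $[0,1]\times\Delta_K$, with $U$ uniform.
Let $\bW^\epsilon$ have the law of $\bW$ given $U\le\epsilon$.
The thresholds in \eqref{eq:regionW} become $Q(U\le\epsilon,\,W_k\ge w_k)$, so the regions $R_\epsilon(F_{\bW^\epsilon})$ increase with $\epsilon$.
They are maximal by Theorem~\ref{th:complete}.
Hence they are the rejection regions of the envelope, which is admissible.
One can in this way favour a few very small p-values at stringent levels and many moderate ones at lenient levels.
\end{example}

\section{Concluding remarks}

Theorems~\ref{th:iff} and~\ref{th:nonhom} characterize admissibility for all p-merging functions that are homogeneous or continuous.
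Theorem~\ref{th:complete} generates a dense family of homogeneous admissible functions without any condition to check, and Corollary~\ref{cor:general} covers every fixed bounded non-singular calibrator for large $K$.
One consequence is that admissibility says very little about the shape of a calibrator when $K$ is large.
The choice of shape has to be made on grounds of power.

Three questions are left open.
First, the best constant in Theorem~\ref{th:JM} lies between $2$ and $240$, and we have not tried to optimize it.
Second, for $K\ge3$ and functions that are neither homogeneous nor continuous, we have the representation \eqref{eq:envelope} but no description of the families whose envelopes are admissible.
Third, for step calibrators condition \eqref{eq:rigid} is an arithmetic problem.
In particular, we do not settle the question of VWW whether the grid harmonic function is inadmissible for every prime $K$.

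\begin{thebibliography}{99}\small

\bibitem[Gasparin et~al.(2025)]{GWR}
Gasparin, M., Wang, R. and Ramdas, A. (2025). Combining exchangeable p-values. \emph{Proceedings of the National Academy of Sciences} 122(11).

\bibitem[Gomory and Johnson(1972)]{GJ}
Gomory, R.~E. and Johnson, E.~L. (1972). Some continuous functions related to corner polyhedra. \emph{Mathematical Programming} 3, 23--85.

\bibitem[Haus(2015)]{Haus}
Haus, U.-U. (2015). Bounding stochastic dependence, joint mixability of matrices, and multidimensional bottleneck assignment problems. \emph{Operations Research Letters} 43, 74--79.

\bibitem[Hommel(1983)]{Hommel}
Hommel, G. (1983). Tests of the overall hypothesis for arbitrary dependence structures. \emph{Biometrical Journal} 25, 423--430.

\bibitem[Kneser(1956)]{Kneser}
Kneser, M. (1956). Summenmengen in lokalkompakten abelschen Gruppen. \emph{Mathematische Zeitschrift} 66, 88--110.

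\bibitem[Lev(2010)]{Lev}
Lev, V.~F. (2010). Consecutive integers in high-multiplicity sumsets. \emph{Acta Mathematica Hungarica} 129, 245--253.

\bibitem[Puccetti et~al.(2012)]{PWW12}
Puccetti, G., Wang, B. and Wang, R. (2012). Advances in complete mixability. \emph{Journal of Applied Probability} 49, 430--440.

\bibitem[Puccetti et~al.(2013)]{PWW13}
Puccetti, G., Wang, B. and Wang, R. (2013). Complete mixability and asymptotic equivalence of worst-possible VaR and ES estimates. \emph{Insurance: Mathematics and Economics} 53, 821--828.

\bibitem[Ramdas and Wang(2025)]{RW}
Ramdas, A. and Wang, R. (2025). \emph{Hypothesis Testing with E-values}. arXiv:2410.23614.

\bibitem[R\"uger(1978)]{Ruger}
R\"uger, B. (1978). Das maximale Signifikanzniveau des Tests ``Lehne $H_0$ ab, wenn $k$ unter $n$ gegebenen Tests zur Ablehnung f\"uhren''. \emph{Metrika} 25, 171--178.

\bibitem[Ruzsa(1991)]{Ruzsa}
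Ruzsa, I.~Z. (1991). Diameter of sets and measure of sumsets. \emph{Monatshefte f\"ur Mathematik} 112, 323--328.

\bibitem[Sion(1958)]{Sion}
Sion, M. (1958). On general minimax theorems. \emph{Pacific Journal of Mathematics} 8, 171--176.

\bibitem[Stein(1955)]{Stein}
Stein, C. (1955). A necessary and sufficient condition for admissibility. \emph{Annals of Mathematical Statistics} 26, 518--522.

\bibitem[Sun and Wang(2026)]{SW26}
Sun, L. and Wang, R. (2026). Admissibility and complete classes for false discovery rate control with e-values. arXiv:2607.14380.

\bibitem[Vovk et~al.(2022)]{VWW}
Vovk, V., Wang, B. and Wang, R. (2022). Admissible ways of merging p-values under arbitrary dependence. \emph{Annals of Statistics} 50, 351--375. Numbering follows arXiv:2007.14208.

\bibitem[Vovk and Wang(2020)]{VW20}
Vovk, V. and Wang, R. (2020). Combining p-values via averaging. \emph{Biometrika} 107, 791--808.

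\bibitem[Vovk and Wang(2021)]{VW21}
Vovk, V. and Wang, R. (2021). E-values: Calibration, combination and applications. \emph{Annals of Statistics} 49, 1736--1754.

\bibitem[Wald(1950)]{Wald}
Wald, A. (1950). \emph{Statistical Decision Functions}. Wiley, New York.

\bibitem[Wang and Wang(2011)]{WW11}
Wang, B. and Wang, R. (2011). The complete mixability and convex minimization problems with monotone marginal densities. \emph{Journal of Multivariate Analysis} 102, 1344--1360.

\bibitem[Wang and Wang(2016)]{WW16}
Wang, B. and Wang, R. (2016). Joint mixability. \emph{Mathematics of Operations Research} 41, 808--826.

\bibitem[Wang(2015)]{W15}
Wang, R. (2015). Current open questions in complete mixability. \emph{Probability Surveys} 12, 13--32.

\bibitem[Wang(2025)]{W25}
Wang, R. (2025). The only admissible way of merging arbitrary e-values. \emph{Biometrika} 112(2).

\end{thebibliography}

\appendix
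\begin{center}{\LARGE Supplement}\end{center}

\section{Technical details}

\subsection{Proofs of Lemma~\ref{lem:dual} and Proposition~\ref{pr:max}}\label{app:2}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
For a p-variable $P$ we have $\E[g_k(P/\epsilon)]\le\epsilon\int_0^\infty g_k$, so Markov's inequality gives $\ucp(\epsilon A(\bg))\le\epsilon$.
Conversely, suppose $\ucp(R)\le\epsilon$.
Take $h_k$ from (F2), and put $m:=\sum_kh_k(1)\le\epsilon$.
The functions
\[
  \tilde h_k(t):=1\wedge\frac{h_k(t\wedge1)-h_k(1)}{1-m},\qquad t>0,
\]
have total integral at most $(\epsilon-m)/(1-m)\le\epsilon$.
Since $R$ is a lower set, $\bigoplus\tilde h\ge1$ on $R$.
The left-continuous versions of $t\mapsto\tilde h_k(\epsilon t)$ form the required score.

Now suppose $\ucp(R)=\epsilon$ and $R\subseteq\epsilon A(\bg)$.
Take vectors $\mathbf P^n$ of p-variables with $\epsilon_n:=Q(\mathbf P^n\in R)\to\epsilon$.
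Let $\bW^n$ have the conditional law of $(g_k(P_k^n/\epsilon))_k$ given $\mathbf P^n\in R$.
Then $\sum_kW_k^n\ge1$, and $Q(W_k^n\ge x)\le\epsilon u_k(x)/\epsilon_n$ by \eqref{eq:inverse}.
A weak limit point $\bW$ in $[0,1]^K$ satisfies $\sum_kW_k\ge1$ and $Q(W_k>x)\le u_k(x)$ for $x\in(0,1]$.
Hence
\[
  1\le\sum_k\E W_k\le\sum_k\int_0^1u_k(x)\d x=\|\bg\|\le1.
\]
So $\bW\in\Delta_K$ almost surely, and $Q(W_k\ge x)=u_k(x)$ for almost every $x$.
Both sides are left-continuous, so they agree on $(0,1]$, and $\bg=\bg^\bW$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:max}]
If $A(\bh)\supsetneq A(\bg)$, then $F_\bh\le F_\bg$ and $F_\bh\ne F_\bg$.
If $A(\bg)$ is maximal and $G\le F_\bg$ is a p-merging function, then for each $\epsilon$ Lemma~\ref{lem:dual} gives a score $\bh$ with $\epsilon A(\bg)\subseteq R_\epsilon(G)\subseteq\epsilon A(\bh)$.
These sets coincide, so $G=F_\bg$.
When $F_\bg$ is admissible, (F1) and Lemma~\ref{lem:dual} show that $\bg$ is the score of a weight vector.

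For the last claim, consider a chain of sets of the form $A(\bg)$.
By separability, it contains an increasing sequence $A_n$ whose union is dense in the union of the chain.
We have $\ucp(\frac12\bigcup_nA_n)\le\frac12$, so $\bigcup_nA_n\subseteq A(\bh)$ for some score $\bh$.
Being closed, $A(\bh)$ contains the whole chain.
Now apply Zorn's lemma.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:range}, \ref{lem:lagrange} and \ref{lem:sumset}}\label{app:5}

\begin{proof}[Proof of Lemma~\ref{lem:range}]
For two distributions with quantile functions $q_1,q_2$, use $q_1(U)$ and $q_2(1-U)$.
The difference between two values of the sum is a difference of two numbers in $[0,b]$, so its absolute value is at most $b$.
For more distributions, couple each new one in this way with the sum of the previous ones.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lagrange}]
Let $v(t)$ be the infimum of $\sum_k\int\psi_k\d\nu_k$ subject to the means summing to $t$.
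This is a finite convex function on $I_1+\dots+I_K$, so it has a subgradient $\kappa$ at $c$.
The given distributions then minimize $\sum_k\int(\psi_k(x)-\kappa x)\,\nu_k(\mathrm dx)$ with no constraint on the means, which is the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sumset}]
We use two classical inequalities for non-empty compact sets.
On the line, $|B+B'|\ge|B|+|B'|$.
On the circle $\R/d\mathbb Z$, $|B+B'|\ge d\wedge(|B|+|B'|)$; this is Raikov's theorem, a special case of \citet{Kneser}.

Whenever two of the sets have diameter at most $1/2$, replace them by their sum.
At the end at most one such set remains, and we discard it.
After translating and relabelling, we may assume that $\min B_i=0$, that $d_i:=\max B_i\in(1/2,1]$, that the measures $a_i:=|B_i|$ are decreasing, and that $\sum_ia_i\ge17$.

For a compact set $S$, let $\gamma(S):=\operatorname{diam}S-|S|$ be the total length of its gaps.
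Suppose $S$ is a sum of some of the $B_i$ whose measures add up to at least $2$.
We claim that
\begin{equation}\label{eq:gap}
  \gamma(S+B_j)\le\gamma(S)\qquad\text{for every }j.
\end{equation}
Each $B_i$ lies in $[0,2d_j)$, so its image modulo $d_j$ has measure at least $a_i/2$.
By Raikov's theorem, $S$ meets almost every residue class modulo $d_j$.
Each such class contains at least one more point of $S+\{0,d_j\}$ than of $S$.
Hence $|S+B_j|\ge|S|+d_j$, while the diameter grows by exactly $d_j$.
This proves \eqref{eq:gap}.

Let $n'$ be the number of even indices.
Since $a_1\le1$ and $a_{2i+1}\le a_{2i}$, the even-indexed measures sum to at least $8$.
Let $m\ge2$ be the least integer with $a_2+a_4+\dots+a_{2m}\ge2$.
The first $m-1$ even-indexed measures have average less than $2/(m-1)$.
As the $a_i$ decrease, so does the average of all $n'$ of them, and therefore $n'>4(m-1)$.

Let $S$ and $S'$ be the sums of the odd-indexed and of the even-indexed sets.
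Their diameters $D$ and $D'$ exceed $n'/2>2m-2$.
In each family the first $m$ sets have total measure at least $2$, so their sum has $\gamma\le m-2$.
By \eqref{eq:gap}, $\gamma(S)+\gamma(S')\le2m-4$.
For $x\in[2m-3,2m-1]$, the convex hulls of $S$ and $x-S'$ overlap in an interval of length
\[
  \min(x,\,D,\,D',\,D+D'-x)\ge2m-3.
\]
The gaps of the two sets cannot cover this interval, so $S$ meets $x-S'$.
Thus $x\in S+S'$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:five}}\label{app:five}

Joint mixability of uniformly bounded distributions is preserved by weak limits.
It is also preserved by mixtures in which the sum of the means is fixed.

Choose representations $A_k+L_kU\sim\mu_k$ with $\sum_k\E L_k>5b$.
Replace $(A_k,L_k)$ by its conditional expectations on finer and finer finite partitions.
This reduces the problem to the case where $\mu_k$ is a finite mixture, with weights $\theta_{k,i}$, of uniform distributions on possibly degenerate intervals, all within an interval of length $b$.
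Now vary the weights, keeping fixed the $K$ total masses, the sum of the means and the sum of the expected lengths.
This defines a polytope with $K+2$ equality constraints, and it suffices to treat its vertices.
A vertex has at most $K+2$ non-zero weights.
So $K-2$ of the distributions are uniform, with lengths $l_k\le b$ summing to some $S>3b$.
We translate these to $[0,l_k]$ and ignore those with $l_k=0$.

Couple the other two distributions by Lemma~\ref{lem:range}, and let $Y$ be their centred sum.
The law of $Y$ is a limit of finite mixtures of centred laws with at most two atoms, at distance at most $b$.
By reflection we may thus assume that $Y=(1-q)T$ with probability $q\le1/2$ and $Y=-qT$ otherwise, where $0\le T\le b$.
Put $\tau:=1-2(1-q)T/S$, so that $q<\tau\le1$.

Given the first value of $Y$, let $X_k$ be uniform on $[0,\tau l_k]$.
By \eqref{eq:WW}, these can be coupled to have the constant sum $\tau S/2=S/2-(1-q)T$.
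Given the second value, let $X_k/l_k$ have the increasing density
\[
  \frac{1-(q/\tau)1_{[0,\tau]}}{1-q}\quad\text{on }[0,1],
\]
whose mean is $1/2+qT/S$.
Since $b\le S/2+qT\le S-b$, \eqref{eq:WW} gives a coupling with the constant sum $S/2+qT$.
Unconditionally $X_k$ is uniform on $[0,l_k]$, and $Y+\sum_kX_k=S/2$.\qed

\section{The case $K=2$}

For two p-values we can describe all admissible functions, continuous or not.
Write $\|\mathbf u\|:=u_1+u_2$ and $T:=\{\mathbf u\in[0,1]^2:0<\|\mathbf u\|<1\}$.
Call a relatively closed set $\Gamma\subseteq T$ a \emph{transversal} if it meets the segment $\{\|\mathbf u\|=\epsilon\}$ for every $\epsilon\in(0,1)$.
With $\mathbf u<\bp$ meaning strict inequality in both coordinates, put
\[
  F_\Gamma(\bp):=\sup\{\|\mathbf u\|:\mathbf u\in\Gamma,\ \mathbf u<\bp\},\qquad\sup\varnothing=0.
\]

\begin{theorem}\label{th:K2}
For $K=2$, the map $\Gamma\mapsto F_\Gamma$ is a bijection from the minimal transversals onto the admissible p-merging functions.
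\end{theorem}

\begin{proof}
The function $F_\Gamma$ is increasing and lower semicontinuous.
If $\mathbf u\in\Gamma$ and $F_\Gamma(\bp)<\|\mathbf u\|$, then $p_1\le u_1$ or $p_2\le u_2$.
By the union bound, $F_\Gamma$ is a p-merging function.

For a p-merging function $F$, define the relatively closed set
\[
  \Gamma(F):=\{\mathbf u\in T:F(\bp)\ge\|\mathbf u\|\text{ for all }\bp>\mathbf u\}.
\]
Lemma B.1 of VWW states that a non-empty Borel lower set $R\subseteq[0,1]^2$ has $\ucp(R)=1\wedge\inf\{\|\mathbf u\|:\mathbf u\in[0,1]^2\setminus R\}$.
So the closure of $\{F>\epsilon\}$ contains a point with $\|\mathbf u\|\le\epsilon$.
Raising this point until $\|\mathbf u\|=\epsilon$ gives an element of $\Gamma(F)$.
Thus $\Gamma(F)$ is a transversal, and by definition $F_{\Gamma(F)}\le F$.

Next, $\Gamma(F_\Gamma)=\Gamma$ for every transversal.
The inclusion $\supseteq$ is clear.
If $\mathbf u\in\Gamma(F_\Gamma)$, there are $\mathbf v^n\in\Gamma$ with $v_k^n<u_k+1/n$ and $\|\mathbf v^n\|>\|\mathbf u\|-1/n$.
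Then $\mathbf v^n\to\mathbf u$, so $\mathbf u\in\Gamma$.
In particular, the map is injective.

Let $\Gamma$ be minimal, and let $G\le F_\Gamma$ be a p-merging function.
Then $\Gamma(G)\subseteq\Gamma$, so $\Gamma(G)=\Gamma$ and $G\ge F_\Gamma$.
Hence $F_\Gamma$ is admissible.
Conversely, let $F$ be admissible.
By compactness of the segments and Zorn's lemma, $\Gamma(F)$ contains a minimal transversal $\Gamma$.
Then $F_\Gamma\le F$, so $F=F_\Gamma$.
\end{proof}

Every continuous curve $\epsilon\mapsto\mathbf u(\epsilon)$ with $\|\mathbf u(\epsilon)\|=\epsilon$ traces a minimal transversal, whether or not its coordinates increase.
Minimal transversals may also jump.

\begin{example}
Fix $a\in(0,1)$, and let $\Gamma:=\{(t,0):0<t\le a\}\cup\{(0,t):a\le t<1\}$.
This transversal is minimal, so
\[
  F_\Gamma(p_1,p_2)=\begin{cases}p_1\wedge a&\text{if }p_2\le a,\\ p_2\wedge1&\text{if }p_2>a\end{cases}
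\]
is admissible.
For $\epsilon<a$ its rejection region is $(0,\epsilon]\times(0,a]$, which is strictly smaller than the valid region $\{p_1\le\epsilon\}$.
So continuity is needed in Theorem~\ref{th:nonhom}(ii).
Moreover, this region is not of the form $\epsilon A(\bg)$.
Indeed, the conditions $g_1(1)+g_2(a/\epsilon)\ge1$ and $\|\bg\|\le1$ force $g_1(1)=1$.
Consequently, Proposition A.5 in the supplement of VWW fails for general non-homogeneous functions, and the list of admissible functions in their Section B, which uses only increasing curves, is incomplete.
Theorems~\ref{th:nonhom} and~\ref{th:K2} take the place of these two statements.
\end{example}

\end{document}
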